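# An upper limit on flavour anomalies from a split dark sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an analytic upper limit on the penguin contribution to $b\to s\ell\ell$ from a split dark sector, made of a TeV-scale coloured doublet, dark fermions and light vector mediators. The limit holds for any number of dark fermions, with complex Yukawa couplings to the second and third quark generations. It also holds for any number of mediators above 4 GeV, whatever their mixing and widths. We show that extra mediators never improve on a single narrow one, that cancelling $B_s$ mixing always reduces the attainable penguin, and that this cancellation does not extend to $D$ mixing. For perturbative couplings and a vector coupling to muons, the average of $|C_9|$ over $1.1<q^2<6\ \mathrm{GeV}^2$ is below 0.29. For lepton-universal couplings with a free axial part it is below 0.45. The high-mass window left open by earlier studies therefore cannot supply the shift $C_9\approx-0.9$ favoured by the data.

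## 1 Introduction

Measurements of $b\to s\mu\mu$ decays continue to differ from their Standard Model (SM) predictions. The ratios $R_{K^{(*)}}$ now agree with lepton universality [1], but two tensions remain:

1. The latest LHCb angular analysis of $B\to K^*\mu\mu$ prefers a new contribution $C_9=-0.92\pm0.23$ [2].
2. The branching ratio of $B\to K\mu\mu$ at low $q^2$ lies about 30% below its prediction [3].

Hadronic effects may account for part of this pattern [4].

Light vector bosons have long been considered as an explanation [5]. Darmé, Fedele, Kowalska and Sessolo [6] generated the required $b$–$s$ coupling from a loop of a heavy coloured scalar and light dark fermions, and used a second fermion to cancel the associated $B_s$-mixing box. Their numerical scan found a viable region with mediator masses between $M_B-M_K$ and 15 GeV.

Later work strongly restricted lighter mediators but left this region open. The effective-theory analysis of ref. [7] found solutions above 4 GeV, and the exclusion strategy of ref. [8] stops at about the same mass. The measurement of $R_{K^{(*)}}$ disfavours a coupling to muons alone, but it does not test the loop mechanism, since the mediator may also couple to electrons. A scan of one spectrum also cannot decide whether more fields or complex phases would help.

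In this paper we bound $C_9$ for all such spectra at once. The bound uses no information on the decay modes of the mediators and no $b\to s\ell\ell$ data. To our knowledge, no limit of this kind has been given before.

Several ingredients have precedents:

- Positivity of the vacuum polarisation goes back to Källén and Lehmann [9]. Dark-fermion loops in the propagator of one heavy $Z'$ were studied in ref. [10].
- The relevance of $D$ mixing for couplings to quark doublets is well known [11], also in box models of the anomalies [12].
- Complex phases were used to relax $B_s$ mixing in ref. [13].
- Decay-independent limits on a single light vector were derived in ref. [14].

What is new is a chain of inequalities that makes these constraints independent of the number of fields and of cancellations among them.

Section 2 defines the models and bounds the mediator exchange. Section 3 derives the constraints on the couplings. We combine them in Sec. 4 and conclude in Sec. 5. The Appendix proves the properties of the loop functions that we use.

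## 2 One-loop Wilson coefficients for a general split dark sector

We consider a gauge group $U(1)^n$ with vector fields $V=(V_1,\dots,V_n)$ and a constant, positive definite mass matrix $M^2$. A scalar $\Phi=(\mathbf 3,\mathbf 2,1/6)$ couples to $V$ through a real $n$-vector $g$. Singlet Dirac fermions $\chi_i$, with gauge-invariant masses $m_i$, have the coupling vector $-g$. The interactions with SM fields are

$$
\mathcal L\supset\Big(\sum_i\sum_{q=s,b}y_q^i\,\Phi^\dagger\bar\chi_iP_LQ_q+\text{H.c.}\Big)+\sum_\ell\bar\ell\gamma^\rho\,(v_\ell+a_\ell\gamma_5)^TV_\rho\,\ell . \tag{2.1}
$$

The doublets $Q_q$ are in the down-quark mass basis. As in ref. [6], the first-generation coupling vanishes. We also allow any number of spectator Dirac fermions, which have no Yukawa couplings but arbitrary masses and coupling vectors. They can give the mediators large widths.

We normalise the vector fields canonically in the $\overline{\rm MS}$ scheme at the matching scale $m_\Phi$, and assume

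$$
\alpha_D\equiv\frac{g^Tg}{4\pi}\le1,\qquad Y_b\equiv\sum_i|y_b^i|^2\le4\pi,\qquad m_\Phi\ge1.2\ \text{TeV},\qquad m_i\ge2.4\ \text{GeV}. \tag{2.2}
$$

The first two conditions express perturbativity, and the third reflects squark searches [15]. The fourth closes the decay $B\to K\chi\bar\chi$. That decay forces lighter fermions to have $|y_s^*y_b|\lesssim10^{-2}(m_\Phi/\text{TeV})^2$ [6], so we treat them as spectators.

We work with one-loop vertices and boxes, resum the one-loop self-energies, and drop terms of order $q^2/m_\Phi^2$. All inequalities below refer to these amplitudes. We write $x_i=m_i^2/m_\Phi^2$ and $\lambda_i=y_s^{i*}y_b^i$.

### 2.1 Box diagrams

The coefficient of $(\bar s\gamma_\rho P_Lb)^2$ is [6, 12]

$$
C_1^{sb}=\frac{1}{128\pi^2m_\Phi^2}\sum_{ij}\lambda_i\lambda_jF(x_i,x_j),\qquad F(x,y)=\int_0^\infty\frac{t^2\,dt}{(1+t)^2(t+x)(t+y)} . \tag{2.3}
$$

The weight $dt/(1+t)^2$ has unit integral, so it defines an average and a norm,

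$$
\langle f\rangle=\int_0^\infty\frac{f(t)\,dt}{(1+t)^2},\qquad\|f\|^2=\langle|f|^2\rangle .
$$

For any two quark flavours the box then becomes

$$
C_1^{qq'}=\frac{\langle h_{qq'}^2\rangle}{128\pi^2m_\Phi^2},\qquad h_{qq'}(t)=\sum_iy_q^{i*}y_{q'}^i\,e_{x_i}(t),\qquad e_x(t)=\frac{t}{t+x}. \tag{2.4}
$$

The mean and variance of $e_x$ are

$$
\omega(x)=\frac{1-x+x\ln x}{(1-x)^2}\in(0,1),\qquad\sigma^2(x)=F(x,x)-\omega^2(x).
$$

The Appendix shows that $\sigma^2\le\omega(1-\omega)/3$. The Cauchy–Schwarz inequality then gives

$$
\omega+\sigma\le\sqrt\omega\left(\sqrt\omega+\sqrt{\frac{1-\omega}{3}}\right)\le\frac{2}{\sqrt3}\sqrt\omega . \tag{2.5}
$$

### 2.2 Penguin diagrams

The quarks carry no dark charge, and the masses in the loop respect the dark symmetry. The vector penguin is therefore transverse and generates $(\bar s\gamma_\rho P_Lb)\,\tilde g^T\partial_\sigma V^{\rho\sigma}$. Up to a sign,

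$$
\tilde g=\frac{g\,\mathcal P(q^2)}{48\pi^2m_\Phi^2},\qquad\mathcal P(q^2)=\sum_i\lambda_i\,[P(x_i)+\Delta(x_i)] . \tag{2.6}
$$

The zero-momentum function for any mass ratio follows from Eqs. (3.14)–(3.15) of ref. [7], rewritten in units of the scalar mass:

$$
P(x)=-\frac{3(1-x)+(2+x)\ln x}{2(1-x)^2}=\Big\langle\frac1{t+x}\Big\rangle-\frac{\omega(x)}2 . \tag{2.7}
$$

For small $x$, $P/3$ reduces to the function $-\frac12-\frac13\ln x$ of ref. [6]. The second form shows that the penguin and the box are averages with the same weight.

Integrating out $\Phi$ couples the $b$–$s$ current to $\bar\chi_i\gamma^\rho\chi_i$ with strength $\lambda_i/4m_\Phi^2$. The momentum dependence is thus that of the ordinary vacuum polarisation. With $u=z(1-z)$,

$$
\Delta(x_i)=L_i(q^2)-L_i(0),\qquad L_f(s)=6\int_0^1dz\,u\,\ln\frac{m_\Phi^2}{m_f^2-us-i0}. \tag{2.8}
$$

The same function enters the transverse propagator of the mediators,

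$$
D(s)=[M^2-sK(s)]^{-1},\qquad K(s)=\mathbb 1+\frac1{12\pi^2}\sum_fg_fg_f^T\,L_f(s). \tag{2.9}
$$

Here $g_f$ is the coupling vector of the dark fermion $f$. All sums of $L_f$ run over fermions lighter than $m_\Phi$, for which $\mathrm{Re}\,L_f\ge0$. Up to a phase, the effective Wilson coefficient is

$$
C_9^\ell(q^2)=\kappa\,q^2\,\tilde g^TD(q^2)\,v_\ell,\qquad\kappa=\frac{\sqrt2\,\pi}{G_F\,\alpha\,|V_{tb}V_{ts}^*|}=1.24\times10^9\ \text{GeV}^2, \tag{2.10}
$$

where we use $\alpha=1/133$ and $|V_{tb}V_{ts}^*|=0.041$. Like ref. [6], we leave aside the dipole operator and the photon and $Z$ penguins, which lack the large logarithm.

Let $R=\mathrm{Re}\,K$. We say that the mediators lie above $m_V$ if their running masses do, in the sense of the matrix inequality

$$
M^2\ge m_V^2\,R(q^2)\qquad\text{for }1.1\le q^2\le6\ \text{GeV}^2 . \tag{2.11}
$$

We assume $m_V\ge4$ GeV. The Appendix shows that this holds for arbitrary widths if the first resonance lies above $4.8\ \text{GeV}\simeq M_B-M_K$. If no dark fermion is lighter than 2 GeV, it holds for resonances down to 4 GeV.

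To bound Eq. (2.10), define $H=M^2-q^2R$. Equation (2.11) implies

$$
H\ge(m_V^2-q^2)\,R>0,\qquad H\ge(1-q^2/m_V^2)\,M^2 .
$$

The propagator factorises as

$$
D=H^{-1/2}(\mathbb 1-iT)^{-1}H^{-1/2},\qquad T=q^2H^{-1/2}(\mathrm{Im}\,K)H^{-1/2}.
$$

Since $T$ is real and symmetric, $(\mathbb 1-iT)^{-1}$ has norm at most one. Hence

$$
|g^TDv_\ell|^2\le(g^TH^{-1}g)(v_\ell^TH^{-1}v_\ell)\le\frac{m_V^2\,A_\ell}{(m_V^2-q^2)^2}\;g^TR^{-1}g,\qquad A_\ell\equiv v_\ell^TM^{-2}v_\ell .
$$

Dropping the spectators gives $R\ge\mathbb 1+gg^T\sum_iL_i/12\pi^2$, so that

$$
g^TR^{-1}g\le\frac{12\pi^2}{3\pi/\alpha_D+\sum_iL_i}.
$$

Putting these together, we obtain

$$
|C_9^\ell(q^2)|\le\frac{\kappa\sqrt{A_\ell}}{8\sqrt3\,\pi\,m_\Phi^2}\;\frac{q^2\,m_V}{m_V^2-q^2}\;\frac{|\mathcal P(q^2)|}{\sqrt{3\pi/\alpha_D+\sum_iL_i(q^2)}} . \tag{2.12}
$$

Every step is an equality for one mediator of running mass $m_V$ and no spectators. At fixed $A_\ell$ and $m_V$, extra mediators, mixing and widths therefore cannot increase the effect.

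## 3 Constraints on the couplings

It remains to bound $\mathcal P$ and $A_\ell$. We assume that no unrelated new physics contributes to the observables below. Numerical values in this section refer to $m_\Phi=1.2$ TeV.

### 3.1 Flavour constraints

**$B_s$ mixing.** The measured mass difference is $17.77\ \text{ps}^{-1}$, and the SM predicts $18.23\pm0.63\ \text{ps}^{-1}$ [16]. We allow $|C_1^{sb}|\le10^{-11}\ \text{GeV}^{-2}$ with any phase. This is about 11% of the SM amplitude and covers the $2\sigma$ range. By Eq. (2.4),

$$
|\langle h_{sb}^2\rangle|\le\delta_B^2,\qquad\delta_B=0.135\,\frac{m_\Phi}{1.2\ \text{TeV}} . \tag{3.1}
$$

This does not limit the individual $\lambda_i$, but it does limit the mean $c=\langle h_{sb}\rangle=\sum_i\lambda_i\omega_i$. Indeed, $\langle h_{sb}^2\rangle=c^2+\langle(h_{sb}-c)^2\rangle$, and so

$$
|c|\le\delta_B+\|h_{sb}-c\|\le\delta_B+\sum_i|\lambda_i|\,\sigma_i . \tag{3.2}
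$$

To relate $c$ to the penguin, define $J(x)=[P(x)+\Delta(x)]/\omega(x)$. The Appendix shows that $J$ decreases with $x$ and exceeds $-\frac12$. Let $\chi_1$ be the lightest of the $\chi_i$, and set $\bar J=\max\{J(x_1),0\}+\frac12$.

Every $J(x_i)$ then lies within $\bar J/2$ of the number $J_c=(\bar J-1)/2$, and $|J_c|\le\bar J/2$. Therefore

$$
|\mathcal P|=\Big|J_c\,c+\sum_i\lambda_i\omega_i\,[J(x_i)-J_c]\Big|\le\frac{\bar J}2\Big(|c|+\sum_i|\lambda_i|\,\omega_i\Big). \tag{3.3}
$$

We insert Eqs. (3.2) and (2.5), and apply the Cauchy–Schwarz inequality to $\sum_i|\lambda_i|\sqrt{\omega_i}$. The result is

$$
|\mathcal P|\le\frac{\bar J}{2}\Big(\delta_B+\eta\sqrt{S\,Y_b}\Big),\qquad S\equiv\langle h_{ss}\rangle=\sum_i|y_s^i|^2\omega_i, \tag{3.4}
$$

with $\eta=2/\sqrt3$.

We call the couplings *aligned* if all $\lambda_i$ are real, of either sign, up to one common phase. The cancellation used in ref. [6] is of this kind. For aligned couplings $|c|\le\|h_{sb}\|\le\delta_B$, and Eq. (3.4) holds with $\eta=1$.

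Without the mixing constraint, one light fermion would give $|\mathcal P|\simeq\bar J\sqrt{SY_b}$. Cancelling the box thus costs a factor $\eta/2$, however many fermions take part.

**$D$ mixing.** This constraint was not applied in ref. [6]. Weak isospin fixes $y_u^i=V_{us}^*y_s^i+V_{ub}^*y_b^i$, and similarly for charm. Hence $h_{uc}=V_{us}V_{cs}^*(h_{ss}+r)$, where

$$
r=\frac{V_{cb}^*}{V_{cs}^*}\,h_{sb}+\frac{V_{ub}}{V_{us}}\,h_{sb}^*+\frac{V_{ub}V_{cb}^*}{V_{us}V_{cs}^*}\,h_{bb}.
$$

The leading term $h_{ss}$ is a sum of positive functions, so the signs that cancel $B_s$ mixing do not affect it. Only the CKM-suppressed remainder can reduce the amplitude. Using $|V_{cb}/V_{cs}|=0.043$, $|V_{ub}/V_{us}|=0.017$ and $0\le h_{bb}\le4\pi$, we find

$$
\|r\|\le0.060\,\|h_{sb}\|+0.0092,\qquad\|h_{sb}\|^2\le\langle h_{ss}h_{bb}\rangle\le4\pi S . \tag{3.5}
$$

The box contributes $2|M_{12}|=\frac23f_D^2M_DB_D\,\eta_D\,|C_1^{uc}|$. We take $f_D=212$ MeV, $B_D(3\ \text{GeV})=0.75$ [17] and a QCD running factor $\eta_D=0.77$. The measured $\Delta M_D\simeq6.5\times10^{-15}$ GeV [18] is then saturated by $|C_1^{uc}|=2\times10^{-13}\ \text{GeV}^{-2}$. We allow twice this value, to leave room for a long-distance SM term of opposite sign:

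$$
|\langle(h_{ss}+r)^2\rangle|\le\delta_D^2,\qquad\delta_D=0.124\,\frac{m_\Phi}{1.2\ \text{TeV}} . \tag{3.6}
$$

The real part of the average gives $\|h_{ss}+\mathrm{Re}\,r\|^2\le\delta_D^2+\|\mathrm{Im}\,r\|^2$. Since $S\le\|h_{ss}\|$,

$$
S\le\|\mathrm{Re}\,r\|+\sqrt{\delta_D^2+\|\mathrm{Im}\,r\|^2}\le\sqrt{2\,(\delta_D^2+\|r\|^2)} . \tag{3.7}
$$

After inserting Eq. (3.5), the ratio of the last expression to $S$ decreases with $S$. At $S=0.24$ we have $\|r\|\le0.114$, and the ratio is already below one.

For aligned couplings we can instead use $\|h_{sb}\|\le\delta_B$, which gives $\|r\|\le0.0173$, together with the first inequality in Eq. (3.7). Thus

$$
S\le0.24\quad\text{(any phases)},\qquad S\le0.143\quad\text{(aligned)}. \tag{3.8}
$$

### 3.2 Precision constraints on the lepton couplings

We use spacelike observables, which do not depend on how the mediators decay. The Appendix shows that Eq. (2.11) implies

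$$
Q^2K(-Q^2)\le\frac{\max\{Q^2,\ 1.1\ \text{GeV}^2\}}{m_V^2}\,M^2 . \tag{3.9}
$$

**Muon anomalous magnetic moment.** For purely vector couplings, the spacelike representation [19] gives

$$
\delta\Big(\frac{g-2}{2}\Big)_\mu=\frac{m_\mu^2}{4\pi^2}\int_0^1dz\,z^2\;v_\mu^T\,D\!\left(-\frac{z^2m_\mu^2}{1-z}\right)v_\mu .
$$

The integrand is positive. We keep only $z\le0.99$, where $Q^2<1.1\ \text{GeV}^2$, and use Eq. (3.9):

$$
\delta\Big(\frac{g-2}{2}\Big)_\mu\ge\frac{0.99^3}{1+1.1/16}\,\frac{m_\mu^2A_\mu}{12\pi^2}>0.9\,\frac{m_\mu^2A_\mu}{12\pi^2}.
$$

Experiment exceeds the SM prediction by $(38\pm63)\times10^{-11}$ [20]. At $2\sigma$,

$$
\sqrt{A_\mu}\le4.4\times10^{-3}\ \text{GeV}^{-1}. \tag{3.10}
$$

**Small-angle Bhabha scattering.** An axial coupling can be tuned to evade Eq. (3.10). For lepton-universal couplings, $v_e=v_\mu$, there is a second bound that survives this tuning.

Consider mediators well below $M_Z$, with lepton couplings small compared with $e$. In forward scattering, their axial couplings and their $s$-channel exchange interfere with the photon only at order $Q^2/M_Z^2<10^{-3}$. Their effect is then a shift of the running electromagnetic coupling,

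$$
\delta\Delta\alpha(-Q^2)=\frac{Q^2\,v_e^TD(-Q^2)\,v_e}{4\pi\alpha}.
$$

OPAL measured the increase of $\Delta\alpha$ between $Q_1^2=1.81$ and $Q_2^2=6.07\ \text{GeV}^2$. The result is $(440\pm58\pm43\pm30)\times10^{-5}$, and the SM value is $460\times10^{-5}$ [21]. A new contribution is therefore below $1.37\times10^{-3}$ at $2\sigma$.

Since $K(-Q_2^2)\le K(-Q_1^2)$, freezing $K$ at $-Q_1^2$ underestimates the increase. By Eq. (3.9), the eigenvalues of $M^{-1}K(-Q_1^2)M^{-1}$ lie between $0$ and $1/m_V^2$. Diagonalising this matrix shows that the increase is at least

$$
\frac{A_e}{4\pi\alpha}\,\frac{Q_2^2-Q_1^2}{(1+Q_1^2/m_V^2)(1+Q_2^2/m_V^2)}\ge2.77\ \text{GeV}^2\,\frac{A_e}{4\pi\alpha}.
$$

Rounding upwards, we obtain

$$
\sqrt{A_e}\le7\times10^{-3}\ \text{GeV}^{-1}. \tag{3.11}
$$

## 4 Combination and results

**Combination.** After inserting Eq. (3.4) in Eq. (2.12), the fermion masses appear in only one ratio. The Appendix bounds it by

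$$
\frac{\bar J}{\sqrt{3\pi+\sum_iL_i}}\le w\equiv\frac{1.01\,(L_*-1)}{\sqrt{3\pi+L_*}},\qquad L_*=\ln\frac{m_\Phi^2}{(2.4\ \text{GeV})^2}+0.24 . \tag{4.1}
$$

This gives our main result. Every model of the form (2.1) that satisfies Eqs. (2.2), (2.11) and (3.1) obeys, for $1.1\le q^2\le6\ \text{GeV}^2$,

$$
\boxed{\;|C_9^\ell(q^2)|\le\frac{\kappa\,w}{16\sqrt3\,\pi\,m_\Phi^2}\,\Big(\delta_B+\eta\sqrt{4\pi S}\Big)\,\sqrt{A_\ell}\;\frac{q^2\,m_V}{m_V^2-q^2}\;} \tag{4.2}
$$

where $S$ is limited by Eq. (3.8) and $A_\ell$ by Eq. (3.10) or (3.11).

The limits on $\delta_B$ and $S$ grow at most linearly with $m_\Phi$, and $w$ grows only logarithmically. The bound is therefore weakest at $m_\Phi=1.2$ TeV. There $w=2.51$, and the factor in front of $\sqrt{A_\ell}$ is at most 53.2 for any phases and 36.8 for aligned couplings.

**Results.** The average of the last factor in Eq. (4.2) over the bin is, in GeV units,

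$$
G(m_V)=m_V\left[\frac{m_V^2}{4.9}\,\ln\frac{m_V^2-1.1}{m_V^2-6}-1\right].
$$

Table 1 lists the resulting limits.

| $m_V$ (GeV) | $G$ (GeV) | Vector, any phases | Vector, aligned | Universal, any phases | Universal, aligned |
|---|---|---|---|---|---|
| 4 | 1.209 | 0.29 | 0.20 | 0.45 | 0.32 |
| 5 | 0.853 | 0.20 | 0.14 | 0.32 | 0.22 |
| 10 | 0.370 | 0.09 | 0.06 | 0.14 | 0.10 |
| 15 | 0.241 | 0.06 | 0.04 | 0.09 | 0.07 |

*Table 1. Upper limits on the average of $|C_9^\mu|$ over $[1.1,6]\ \mathrm{GeV}^2$. The "vector" columns use Eq. (3.10) and assume nothing about electrons. The "universal" columns use Eq. (3.11) and allow axial couplings.*

With vector couplings, the dark sector supplies less than a third of the shift $-0.92\pm0.23$. With universal couplings and a free axial part, it supplies less than half. The fitted value assumes a constant $C_9$, so this compares sizes and is not a new fit.

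The $B\to K\mu\mu$ rate, which is nearly flat in this bin, gives a more direct comparison. Reference [3] finds $10^7\,\mathcal B=1.727+0.399\,C_9+0.051\,C_9^2$, while the measured value is about 1.2. A shift of $-0.29$ lowers the rate by less than 7%, against an observed deficit of about 30%.

For a single mediator, canonically normalised at the scale $q^2$, the same inequalities give

$$
|\tilde g|\le4.3\times10^{-8}\ \text{GeV}^{-2}. \tag{4.3}
$$

This holds for any lepton couplings. It is about thirteen times smaller than the upper end, $5.5\times10^{-7}\ \text{GeV}^{-2}$, of the range scanned in ref. [6].

**Tightness.** Take one mediator with $m_V=4$ GeV, $\alpha_D=1$ and $\sqrt{A_\mu}=4.1\times10^{-3}\ \text{GeV}^{-1}$, which respects the $g-2$ limit. Let $m_\Phi=1.2$ TeV and choose two fermions with

$$
m_1=2.4\ \text{GeV},\quad m_2=240\ \text{GeV},\quad|y_s^i|^2=0.055,\quad|y_b^i|^2=2\pi,\quad\lambda_1=-\lambda_2 .
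$$

Here $\omega(x_2)=0.902$, $F(x_2,x_2)=0.837$ and $P(x_2)=2.00$. Both mixing constraints hold, since $\|h_{sb}\|=0.108$ and $\|h_{ss}\|+\|r\|\le0.121$.

Equation (2.12) is saturated, with $|\mathcal P|\simeq5.3$ and $\sum_iL_i\simeq15.8$, and the bin average of $|C_9^\mu|$ is 0.10. The corresponding limit of 0.20 is thus within a factor of two of the best one obtainable from these constraints. We do not claim that this point passes other tests.

**Dependence on the assumptions.** The limit of 0.29 does not hinge on $B_s$ mixing or on the running of the dark coupling.

- If unrelated physics cancels the $B_s$ box, Eq. (3.3) still gives $|\mathcal P|\le\bar J\sqrt{SY_b}$, and $S\le0.24$ still holds. The limit becomes 0.46.
- If the running is ignored and $\alpha_D=1$ is used at the GeV scale, the sum of logarithms drops out of Eq. (2.12). The limit becomes 0.44.

The $D$-mixing constraint is essential. Reaching $|C_9|=0.92$ in Eq. (4.2) with vector couplings would require $S\gtrsim2.8$, more than ten times its limit.

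Our result does not cover first-generation Yukawa couplings, several coloured multiplets, or mediators below 4 GeV. Non-universal couplings with a tuned axial part obey Eq. (4.2), but not Table 1. The result also does not apply if dark symmetry breaking generates a momentum-independent $b$–$s$–$V$ coupling, as in the tree-level model of ref. [7].

## 5 Conclusions

We have bounded the penguin contribution of a split dark sector to $C_9$, for any number of dark fermions and of mediators above 4 GeV. Positivity of the kinetic matrix reduces the mediator sector to a single narrow state. A common integral representation of the penguin and the box then turns $B_s$ and $D$ mixing into limits that no choice of fermion masses, signs or phases can remove.

For vector couplings to muons, the average of $|C_9|$ in the central bin is below 0.29, and below 0.09 if the mediators are heavier than 10 GeV. Lepton-universal axial couplings raise these limits to 0.45 and 0.14. Under the assumptions of Secs. 2 and 3, the high-mass solution of ref. [6] cannot be recovered by coupling it to electrons or by adding dark fermions and mediators.

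## Appendix: Properties of the loop functions

**Variance.** We have $F(x,x)=(1-x^2+2x\ln x)/(1-x)^3$. Setting $x=e^{-2\theta}$ gives

$$
\sigma^2=\frac{1-\theta^2/\sinh^2\theta}{4\sinh^2\theta},\qquad\omega-F(x,x)=\frac{\theta\coth\theta-1}{2\sinh^2\theta}.
$$

It follows that

$$
\omega(1-\omega)-3\sigma^2=\omega-F(x,x)-2\sigma^2=\frac{\theta^2+\theta\sinh\theta\cosh\theta-2\sinh^2\theta}{2\sinh^4\theta}.
$$

The numerator equals $\sum_{k\ge3}\frac{k-2}{2}\,\frac{(2\theta)^{2k}}{(2k)!}$, which is non-negative. This last step is a known hyperbolic inequality of Wilker type.

**Monotonicity of $J$.** By Eq. (2.7),

$$
J(x)+\frac12=\frac1{\tau(x)}+\frac{x\Delta(x)}{x\,\omega(x)},\qquad\tau(x)=\frac{\langle t/(t+x)\rangle}{\langle1/(t+x)\rangle}.
$$

Both terms are positive. Raising $x$ to $x'$ multiplies the weight that defines $\tau$ by $(t+x)/(t+x')$. This factor increases with $t$, so the mean $\tau$ increases.

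For $q^2<4m_i^2$, the function $\Delta$ is a power series in $1/x$ with positive coefficients and no constant term. Thus $x\Delta$ decreases, while $x\omega=\langle xt/(t+x)\rangle$ increases. Both terms therefore decrease with $x$.

**Proof of Eq. (4.1).** Explicitly,

$$
J+\frac12=\frac{x-1-\ln x+(1-x)^2\Delta}{1-x+x\ln x}.
$$

If $x_1\ge10^{-3}$, monotonicity gives $\bar J<6$, and $6/\sqrt{3\pi}<2<w$.

If $x_1<10^{-3}$, the denominator exceeds 0.992. Since $L_1=-\ln x_1+\Delta(x_1)$, we get $\bar J\le1.01(L_1-1)$. For $m_1\ge2.4$ GeV and $q^2\le6\ \text{GeV}^2$ one has $\Delta\le0.24$, so $L_1\le L_*$. The claim follows because $(L-1)/\sqrt{3\pi+L}$ increases with $L$.

**Resonance masses and running masses.** Define the first resonance as the smallest positive zero $s_0$ of $\det[M^2-sR(s)]$. By continuity, $M^2\ge sR(s)$ for all $0<s\le s_0$. Fix such an $s$ above the bin.

A fermion with $4m_f^2\ge s$ has $L_f(q^2)\le L_f(s)$. If all fermions are of this kind, Eq. (2.11) holds with $m_V^2=s$.

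For lighter fermions, write $\mathrm{Re}\,L_f(s)=\ln(m_\Phi^2/s)+\varphi(m_f^2/s)$, where

$$
\varphi(\rho)=-6\int_0^1dz\,u\,\ln|\rho-u| .
$$

This function decreases for $\rho>\frac14$. For $\rho<\frac14$, with $\beta=\sqrt{1-4\rho}$,

$$
\varphi'(\rho)=6+\frac{12\rho}{\beta}\,\ln\frac{1+\beta}{1-\beta}>0 .
$$

Its values at the ends of this interval are $\varphi(0)=\frac53$ and $\varphi(\frac14)=\frac83+\ln4$. For $s=(4.8\ \text{GeV})^2$, $q^2\ge1.1\ \text{GeV}^2$ and $m_\Phi\ge1.2$ TeV, we therefore have

$$
\frac{\mathrm{Re}\,L_f(s)}{\mathrm{Re}\,L_f(q^2)}\ge\frac{\ln(m_\Phi^2/s)+5/3}{\ln(m_\Phi^2/q^2)+8/3+\ln4}\ge0.70 .
$$

Hence $M^2\ge0.70\,s\,R(q^2)\ge(4\ \text{GeV})^2R(q^2)$ for any set of spectators.

**Proof of Eq. (3.9).** Let $Q_0^2=1.1\ \text{GeV}^2$. The inequality $|m_f^2-uQ_0^2|\le m_f^2+uQ_0^2$ gives

$$
K(-Q_0^2)\le R(Q_0^2)\le M^2/m_V^2 .
$$

For $Q^2\ge Q_0^2$ the claim follows because $K(-Q^2)$ decreases. For $Q^2<Q_0^2$ it follows because $Q^2K(-Q^2)$ increases. Indeed,

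$$
\frac{d}{dQ^2}\big[Q^2L_f(-Q^2)\big]\ge L_f(-Q^2)-\min\Big\{1,\frac{Q^2}{5m_f^2}\Big\},
$$

and the right-hand side is non-negative up to the neglected terms of order $Q^2/m_\Phi^2$.
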